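\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Koszul projections of the cubic Veronese surface]{Koszul projections of the cubic Veronese surface via Tate's resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caviglia and Conca that the cubics in a complete intersection of three quadrics generate a Koszul algebra. We deduce, with no computer calculation, their classification of the Koszul projections of the cubic Veronese surface to $\PP^8$. The proof takes global sections of Tate's resolution for a family of complete intersections parametrized by $\PP^2$. In characteristic $0$ it applies to any number of quadrics.
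\end{abstract}

\maketitle

\section{Introduction}

A graded algebra over a field $K$ is Koszul if its residue field has a linear free resolution. The notion goes back to Priddy \cite{P}, and \cite{PP} is a general reference. In commutative algebra the property is usually verified by finding a Gr\"obner basis of quadrics or a Koszul filtration \cite{CTV}.

A well-known example that has resisted both methods is the pinched Veronese, the subalgebra of $K[x_0,x_1,x_2]$ generated by the nine cubic monomials other than $x_0x_1x_2$. No quadratic Gr\"obner basis is known for it, and Berghofer \cite{B} has recently shown that it has no Koszul filtration. Sturmfels asked in 1993 whether it is Koszul. Caviglia \cite{C} proved that it is, with the help of a computer, and Vu \cite{V} later gave a combinatorial proof that covers other monomial projections.

The pinched Veronese is the coordinate ring of a projection of the Veronese surface $V_{2,3}\subset\PP^9$ from a point. Caviglia and Conca \cite{CC} determined all the centers for which such a projection is Koszul: they are the points of $V_{2,3}$ and the points outside the second secant variety. The heart of their result is that $K[I_3]$ is Koszul whenever $I$ is a complete intersection of three quadrics in a polynomial ring. To prove this they write the Rees algebra of $I$ as a quotient of an auxiliary bigraded complete intersection, bound the regularity of all the shifted diagonal modules of that ring, and conclude by means of a periodic complex and a change of rings. Kumar \cite{K} extended this argument to three forms of any degree.

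Our purpose is to prove both results of \cite{CC} more simply. The pencils contained in the net $I_2$ form a family of complete intersections of quadrics over $\PP^2$, and $K[I_3]$ is an algebra of global sections attached to this family. Tate \cite{T} wrote down the linear resolution of the residue field of every member. We take global sections of his resolution, and a single induction then shows that $K[I_3]$ is Koszul. There is no change of rings, so the auxiliary ring of \cite{CC} and the estimates concerning it are not needed. Besides Tate's theorem we use only the basic properties of regularity of sheaves on projective space.

Section \ref{s2} contains the induction, in the form of a general criterion. In Section \ref{s3} we apply it to $K[I_3]$. In Section \ref{s4} we obtain the classification, replacing the list of orbits and the computer checks of \cite{CC} by short geometric arguments.

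\section{Generalities and a criterion for Koszulness}\label{s2}

Let $K$ be a field and $A=\bigoplus_{k\ge0}A_k$ a commutative graded algebra with $A_0=K$. Then $A$ is Koszul exactly when $\Tor_i^A(K,K)_d=0$ for all $d>i$. A standard graded algebra is \emph{quadratic} if it is defined by quadrics, and \emph{G-quadratic} if in some coordinates it is defined by a Gr\"obner basis of quadrics. G-quadratic algebras are Koszul, and Koszul algebras are quadratic. We write $M[-j]$ for the shifted module with $M[-j]_k=M_{k-j}$, and keep round brackets for twists of sheaves.

We shall use the following result of Tate \cite[Theorem 4]{T}.

\begin{theorem}\label{tate}
Let $x_1,\dots,x_n$ and $f_1,\dots,f_m$ be regular sequences in a Noetherian ring $C$, with $f_i=\sum_l a_{il}x_l$. Adjoin to $C/(f)$ exterior variables $u_1,\dots,u_n$ of degree $1$ and divided power variables $v_1,\dots,v_m$ of degree $2$, with $\partial u_l=x_l$ and $\partial v_i=\sum_l a_{il}u_l$. The resulting complex is a free resolution of $C/(x)$ over $C/(f)$.
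\end{theorem}

Let $\PP$ be a projective space over $K$, with structure sheaf $\cO$. A \emph{bundle} is a locally free coherent sheaf on $\PP$. A bundle $\cF$ is \emph{$m$-regular} if $H^i(\cF(m-i))=0$ for all $i>0$. For example, $\cO(j)$ is $(-j)$-regular. By Mumford's theorem \cite[Lecture 14]{M}, if $\cF$ is $m$-regular then it is $(m+1)$-regular and $\cF(m)$ is generated by its global sections. In particular, a $1$-regular bundle has no higher cohomology. The next lemma is standard, see \cite[Section 1.8]{L}.

\begin{lemma}\label{reg}
\begin{itemize}
\item[(1)] If $\cF$ is a $0$-regular bundle, then the kernel $\cG$ of the surjection $H^0(\cF)\otimes\cO\to\cF$ is a $1$-regular bundle with $H^0(\cG)=0$.
\item[(2)] If the bundles $\cE$ and $\cF$ are $a$-regular and $b$-regular respectively, then $\cE\otimes\cF$ is $(a+b)$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
(1): The surjection is bijective on global sections, so $H^0(\cG)=H^1(\cG)=0$. For $i\ge2$ we get $H^i(\cG(1-i))=0$ from $H^{i-1}(\cF(1-i))=H^i(\cO(1-i))=0$.

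(2): We may assume $a=b=0$. With $\cG$ as in (1), there is an exact sequence
\[
H^0(\cF)\otimes H^i(\cE(-i))\to H^i(\cE\otimes\cF(-i))\to H^{i+1}(\cE\otimes\cG(-i)).
\]
Since $\cG(1)$ is again $0$-regular, descending induction on $i>0$, for all $\cF$ at once, shows that the middle term vanishes.
\end{proof}

Kernel bundles and regularity are familiar tools for proving that section rings are Koszul, see for instance \cite{Po} and \cite{H}. In the following criterion we combine them with the principle behind the filtrations of \cite{CTV} and \cite{C}, which is to treat a whole family of modules in one induction.

\begin{proposition}\label{crit}
Let $\cB=\bigoplus_{k\ge0}\cB_k$ be a sheaf of commutative graded algebras on $\PP$ such that $\cB_0=\cO$ and every $\cB_k$ is a $0$-regular bundle. Suppose that $\cO=\cB/\cB_+$ has a graded $\cB$-resolution
\begin{equation}\label{res}
\cdots\to\cB[-2]\otimes\cU_2\to\cB[-1]\otimes\cU_1\to\cB\to\cO\to0
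\end{equation}
in which every $\cU_j$ is a $(-1)$-regular bundle. Then $A=\bigoplus_kH^0(\cB_k)$ is Koszul.
\end{proposition}

\begin{proof}
To a bundle $\cF$ we attach the graded $A$-module $\Phi(\cF)=\bigoplus_kH^0(\cB_k\otimes\cF)$.

Let $\cG$ be a $1$-regular bundle and tensor \eqref{res} with $\cG$. In each degree we obtain a bounded exact complex of bundles. These are $1$-regular by Lemma \ref{reg}(2) and so have no higher cohomology. Hence the complex of global sections
\begin{equation}\label{sections}
\cdots\to\Phi(\cU_2\otimes\cG)[-2]\to\Phi(\cU_1\otimes\cG)[-1]\to\Phi(\cG)\to H^0(\cG)\to0
\end{equation}
is exact. Note that the bundles $\cU_j\otimes\cG$ are $0$-regular.

Let $\mathfrak F$ be the family consisting of $K$ and of the modules $\Phi(\cF)$ with $\cF$ a $0$-regular bundle. We claim that every $M\in\mathfrak F$ fits in an exact sequence
\begin{equation}\label{family}
\cdots\to N^2[-2]\to N^1[-1]\to N^0\to M\to0,
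\end{equation}
where $N^0$ is a direct sum of copies of $A$ and $N^j\in\mathfrak F$ for $j\geq1$. For $M=K$ this is \eqref{sections} with $\cG=\cO$. For $M=\Phi(\cF)$ take $\cG$ as in Lemma \ref{reg}(1). Since $H^1(\cB_k\otimes\cG)=0$ for all $k$, the sequence
\[
0\to\Phi(\cG)\to H^0(\cF)\otimes A\to\Phi(\cF)\to0
\]
is exact. Since $H^0(\cG)=0$, we can splice it with \eqref{sections}, and the claim follows.

We now show by induction on $i$ that $\Tor_i^A(M,K)_d=0$ for all $M\in\mathfrak F$ and all $d>i$. Breaking \eqref{family} into short exact sequences, we see that it suffices to have $\Tor^A_{i-j}(N^j,K)_{d-j}=0$ for $0\le j\le i$. This is clear for $j=0$, and it is the induction hypothesis for $j\ge1$. The case $M=K$ says that $A$ is Koszul.
\end{proof}

\section{Algebras generated by cubic forms}\label{s3}

Let $I\subset R=K[x_1,\dots,x_n]$ be generated by a regular sequence of quadrics $g_1,\dots,g_r$, with $r\ge2$, and let $K[I_3]\subset R$ be the subalgebra generated by the cubics in $I$, graded so that these have degree $1$. Conca, Herzog, Trung and Valla proved that $K[I_3]$ is quadratic and asked, as part of a more general question, whether it is Koszul \cite[Corollary 6.10 and p.~900]{CHTV}. The case $r=3$ is the one settled in \cite{CC}.

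Set $T=I_2$. The subring $S=K[g_1,\dots,g_r]$ of $R$ is the symmetric algebra $\bigoplus_jS^jT$. On $\PP=\Proj S\cong\PP^{r-1}$ we have $H^0(\cO(j))=S^jT$ and the tautological sequence
\[
0\to\cM\to T\otimes\cO\to\cO(1)\to0.
\]
We write $D^b\cM=(S^b\cM^*)^*$ for the divided powers of $\cM$. Their exact regularity was found by Gao and Raicu \cite{GR}, but the following easy bound is all that we need.

\begin{lemma}\label{div}
If $r=3$ or $\operatorname{char}K=0$, then $D^b\cM$ is $(2b-1)$-regular for every $b\ge1$.
\end{lemma}

\begin{proof}
In characteristic $0$ the bundle $D^b\cM$ is a direct summand of $\cM^{\otimes b}$, which is $b$-regular by Lemma \ref{reg}.

Let $r=3$. Taking symmetric powers of $\cM^*=(T^*\otimes\cO)/\cO(-1)$ and dualizing, we get the exact sequence
\[
0\to D^b\cM\to D^bT\otimes\cO\to D^{b-1}T\otimes\cO(1)\to0.
\]
It shows that $H^2(D^b\cM(2b-3))=0$ and that $H^1(D^b\cM(2b-2))$ is the cokernel of
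\[
\delta\colon D^bT\otimes S^{2b-2}T\to D^{b-1}T\otimes S^{2b-1}T,\qquad
\delta(\alpha,\beta)=\sum_{i:\,\alpha_i>0}(\alpha-e_i,\beta+e_i).
\]
Here the monomial bases are indexed by their pairs of exponents $(\alpha,\beta)\in\NN^3\times\NN^3$.

Let $(\alpha,\beta)$ be a basis element of the target. The three entries of $\alpha+\beta$ add up to $3b-2$, so one of them, say the first, is at least $b$. As $\alpha_1\le b-1$, we have $\beta_1>0$. Now $\delta(\alpha+e_1,\beta-e_1)$ is $(\alpha,\beta)$ plus basis elements with the same $\alpha+\beta$ and larger $\alpha_1$. By descending induction on $\alpha_1$, the element $(\alpha,\beta)$ is in the image of $\delta$.
\end{proof}

\begin{theorem}\label{main}
If $r=3$ or $\operatorname{char}K=0$, then $K[I_3]$ is Koszul.
\end{theorem}

\begin{proof}
Regard $\cM$ as a subsheaf of $R_2\otimes\cO$ and set
\[
\cQ=(R\otimes\cO)/(\cM),\qquad \cB=\bigoplus_{k\geq0}\cQ_k(k),
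\]
where $\cQ$ takes its grading from $R$. We apply Proposition \ref{crit} to $\cB$.

\medskip
\noindent{\bf Step 1: the global sections.}
Let $W$ be a graded vector space complement of $I$ in $R$. Since the $g_i$ form a regular sequence, $R=W\otimes S$ is a free $S$-module. Moreover $(S\otimes\cO)/(\cM)$ is the symmetric algebra $\bigoplus_{j\ge0}\cO(j)$ of $\cO(1)$. Therefore
\[
R_k=\bigoplus_{j\ge0}W_{k-2j}\otimes S^jT,\qquad
\cB_k=\bigoplus_{j\ge0}W_{k-2j}\otimes\cO(j+k).
\]
In particular $\cB_0=\cO$, and each $\cB_k$ is a $0$-regular bundle.

The Segre product $\bigoplus_kR_k\otimes S^kT$ maps onto $K[I_3]$ by multiplication in $R$. It also maps to $\bigoplus_kH^0(\cB_k)$, through $R_k\otimes\cO(k)\to\cB_k$. In degree $k$, each of these algebra homomorphisms is the direct sum over $j$ of the multiplication maps
\[
W_{k-2j}\otimes S^jT\otimes S^kT\twoheadrightarrow W_{k-2j}\otimes S^{j+k}T.
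\]
So both are surjective and they have the same kernel. Hence $K[I_3]\cong\bigoplus_kH^0(\cB_k)$.

\medskip
\noindent{\bf Step 2: the resolution.}
Write $g_i=\sum_la_{il}x_l$ with $a_{il}\in R_1$. Let $E$ be a vector space with basis $u_1,\dots,u_n$, and define the linear map $\sigma\colon T\to R_1\otimes E$ by $\sigma(g_i)=\sum_la_{il}u_l$. Consider the complex
\[
\cQ\otimes{\textstyle\bigwedge}E\otimes D\cM,\qquad
\partial u_l=x_l,\qquad \partial m^{(b)}=\sigma(m)\,m^{(b-1)},
\]
where $m$ is a local section of $\cM$ and $\partial$ is a $\cQ$-linear derivation. We give $E$ degree $1$ and $\cM$ degree $2$, both homologically and internally.

This complex is a resolution of $\cO$. Indeed, on the standard chart $g_r\ne0$ of $\PP$, with coordinates $z_1,\dots,z_{r-1}$, the bundle $\cM$ has basis $f_i=g_i-z_ig_r$, $i<r$. The $f_i$ are part of a system of variables of $S[z]$, and $R[z]$ is free over $S[z]$, so they form a regular sequence in $R[z]$. On this chart the complex is thus the one of Theorem \ref{tate} for $C=R[z]$. The other charts are the same.

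Twisting the part of internal degree $k$ by $\cO(k)$, for every $k$, we obtain a resolution \eqref{res} with
\[
\cU_j=\bigoplus_{a+2b=j}{\textstyle\bigwedge^a}E\otimes(D^b\cM)(j).
\]
Let $j\ge1$. The summand with $b=0$ is $(-j)$-regular, and a summand with $b\ge1$ is $(2b-1-j)$-regular by Lemma \ref{div}. Since $2b\le j$, the bundle $\cU_j$ is $(-1)$-regular, and Proposition \ref{crit} applies.
\end{proof}

\begin{remark}
(1) For $I=(x_0^2,x_1^2,x_2^2)\subset K[x_0,x_1,x_2]$ the theorem says that the pinched Veronese is Koszul over every field.

(2) Twisting by $\cO(ek)$ instead of $\cO(k)$ shows, under the same hypotheses, that $K[(I^e)_{2e+1}]$ is Koszul for all $e\ge1$. In characteristic $0$ this answers the question of \cite{CHTV} for any number of quadrics. We have not found the case $r\ge4$ in the literature.

(3) Lemma \ref{div} fails for $b=2$ when $r\ge4$ and $\operatorname{char}K=2$. In that case multiplication maps the cokernel of $\delta$ onto the image of $S^4T$ in $S/(g_1^2,\dots,g_r^2)$, which is not zero. We make no claim about $K[I_3]$ for $r\ge4$ in positive characteristic.
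\end{remark}

\section{Projections of the cubic Veronese surface from a point}\label{s4}

In this section $K$ has characteristic $0$ or $>3$. Field extensions do not affect being Koszul or quadratic, so we take $K$ algebraically closed. Let $R=K[x_0,x_1,x_2]$ act on $K[y_0,y_1,y_2]$ by differentiation, with $x_i=\partial/\partial y_i$. This action, written $\circ$, gives a perfect pairing in each degree $\le3$.

The points of $\PP^9$ are the classes $[F]$ of non-zero cubics in the $y_i$, and $V_{2,3}$ consists of the cubes of linear forms. The secant variety $\sec_i(V_{2,3})$ is the closure of the set of sums of $i+1$ cubes. If $J=\{g\in R: g\circ F=0\}$, then the projection of $V_{2,3}$ from $[F]$ has coordinate ring $A_F=K[J_3]$.

The link with Section \ref{s3} is the following known fact, see \cite[Corollary 6.12]{CRV}. We include a direct proof.

\begin{lemma}\label{apolar}
If $[F]\notin\sec_2(V_{2,3})$, then $J_3=I_3$ for a complete intersection $I$ of three quadrics.
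\end{lemma}

\begin{proof}
Suppose that the quadrics in $J_2$ have a common zero, that is, $J_2\circ y^2=0$ for a linear form $y\ne0$. Since $J_2$ is the orthogonal of $R_1\circ F$, we have $y^2\in R_1\circ F$. After a change of coordinates, $\partial F/\partial y_2=y^2$. Let $c$ be the coefficient of $y_2$ in $y$. There is then a cubic $G\in K[y_0,y_1]$ such that $F=y^3/(3c)+G$ if $c\neq0$, and
\[
F=y^2y_2+G=\lim_{\varepsilon\to0}\left[\frac{(y+\varepsilon y_2)^3}{3\varepsilon}+\Big(G-\frac{y^3}{3\varepsilon}\Big)\right]
\]
if $c=0$. A binary cubic is a limit of sums of two cubes, so in both cases $[F]\in\sec_2(V_{2,3})$, a contradiction.

Hence $J_2$ contains a regular sequence of three quadrics. The ideal $I\subseteq J$ that they generate has $\dim(R/I)_3=1=\dim(R/J)_3$, and so $I_3=J_3$.
\end{proof}

We can now prove the classification of Caviglia and Conca.

\begin{theorem}\label{class}
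Let $[F]$ be a point of $\PP^9$.
\begin{itemize}
\item[(1)] For $[F]\in V_{2,3}$ the ring $A_F$ is G-quadratic, hence Koszul.
\item[(2)] For $[F]\in\sec_2(V_{2,3})\setminus V_{2,3}$ it is not quadratic, hence not Koszul.
\item[(3)] For $[F]\notin\sec_2(V_{2,3})$ it is Koszul.
\end{itemize}
\end{theorem}

\begin{proof}
(1): The monomials of a fixed degree whose exponents satisfy given upper bounds always generate a G-quadratic algebra \cite[Theorem 14.2]{S}. In coordinates where $F=y_2^3$, the ring $A_F$ is of this type, with degree $3$ and bounds $(3,3,2)$.

(2): Let $\pi$ be the projection from $[F]$. Then $X=\pi(V_{2,3})$ is an irreducible surface that spans $\PP^8$. It is enough to find a linear space, not contained in $X$, that lies on every quadric containing $X$.

Suppose first that $[F]\in\sec_1(V_{2,3})$. Then $[F]$ is on a secant or tangent line, and so it is in the span of a twisted cubic $\Gamma\subset V_{2,3}$, the image of a line of $\PP^2$. As observed in \cite{CC}, the curve $\pi(\Gamma)$ is an irreducible plane cubic. Its plane lies on every quadric containing $X$, but not on $X$.

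Suppose now that $[F]\notin\sec_1(V_{2,3})$, so that $\pi$ embeds $V_{2,3}$. Each subscheme $Z\subset V_{2,3}$ of length $3$ spans a plane. The union of these planes is closed, because the Hilbert scheme is projective, and therefore it contains $\sec_2(V_{2,3})$. Choose $Z$ whose plane passes through $[F]$. This plane projects to a line $L$ that contains the subscheme $\pi(Z)\subset X$ of length $3$. Hence $L$ lies on every quadric containing $X$. But $L\not\subset X$, since the degree of any curve on $X$ is divisible by $3$.

(3): Combine Lemma \ref{apolar} and Theorem \ref{main}.
\end{proof}

\begin{remark}
Trisecant lines are a classical obstruction to being cut out by quadrics. For the Fermat cubic, a proof of (2) without a computer was given earlier by Alzati and Russo \cite[Example 4.5]{AR}.
\end{remark}

\end{document}
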